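\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{A}{Assumption}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\widehat{\mathcal{I}}}
\newcommand{\wn}[1]{[\![#1]\!]}

\begin{document}
\title{Adaptive Estimation of Quadratic Functionals in Nonparametric IV Models:\\ A Correction and a Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The main theorem of \citet{BC} states that a leave-one-out sieve estimator, tuned by Lepski's method, adaptively estimates a quadratic functional in a nonparametric instrumental variables model at optimal or nearly optimal rates. We show by example that the theorem is false for that estimator, in both the mildly and the severely ill-posed regime. We then prove it, with the same rates and under weaker assumptions, for a split-sample estimator tuned by the same method. The parametric rate is obtained in the $O_p$ sense, which cannot be improved. The proof applies the matrix Bernstein inequality once and otherwise uses only second moments.
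\end{abstract}

\section{Introduction}

Instrumental variables allow a structural relation to be learned from observational data even when the regressors are correlated with the error. In the nonparametric instrumental variables (NPIV) model one observes $n$ independent copies of $(Y,X,W)$, where $X\in\R^d$ and
\begin{equation}\label{model}
Y=h_0(X)+U,\qquad \E[U|W]=0 .
\end{equation}
The function $h_0$ solves $Th_0=\E[Y|W]$ with $Th=\E[h(X)|W]$. This equation is ill-posed and its operator must be estimated; see \citet{NP}, \citet{HH} and \citet{BCK}. Our target is
\[
f(h_0)=\int h_0^2(x)\mu(x)\,dx
\]
for a known weight $\mu$. Minimax lower bounds for this problem are given in \citet[Theorem C.1]{CC}. The main result of \citet{BC}, henceforth BC, is their Theorem 3.1. It asserts that a leave-one-out estimator with a data-driven sieve dimension attains these bounds, with an additional logarithmic factor when the problem is mildly ill-posed and $h_0$ is rough.

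That theorem cannot be proved as printed, for two reasons that we establish in Proposition \ref{prop:false}. First, the leave-one-out estimator has a bias that can exceed the asserted rates in both regimes. Second, in the parametric range the theorem asserts that the error exceeds a fixed multiple of $n^{-1/2}$ with vanishing probability, and no estimator has this property. We therefore replace the estimator and read the parametric rate in the $O_p$ sense. With these two changes, Theorem \ref{thm:adapt} gives all the asserted rates, uniformly over the same classes. It also needs only two moments of $Y$ instead of four, and smoothness above $d/2$ instead of at least $3d/4$.

The proof has three steps.
\begin{enumerate}
\item We invert an estimate of $T$ once, in a large dimension, and correct the solution a fixed number of times on fresh residuals. A one-line recursion shows that the resulting coefficient estimates have, up to constants, the second moments they would have if $T$ were known and diagonal (Lemma \ref{lem:key}).
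\item We multiply two independent copies of these estimates. The second moment of the product follows by conditioning on one factor.
\item We compute each product twice and keep the one of smaller modulus. This squares the tail bound in Chebyshev's inequality, which is enough for Lepski's method.
\end{enumerate}
The argument of BC uses a truncation, the U-statistic inequality of \citet{HRB}, Talagrand's inequality, and lemmas from \citet{BCtest} and \citet{CCK}. None of these is needed here. Our only probabilistic input beyond Chebyshev's inequality is the matrix Bernstein inequality.

The individual devices are known. The correction step is the iterative refinement of numerical linear algebra \citep{W}. Sample splitting was used against the bias of two-stage least squares by \citet{AK}, and for nonlinear functionals by \citet{BR} and \citet{NR}; see \citet{CK} for recent higher-order versions. Inverting a noisy operator at a high resolution and regularizing afterwards appears in \citet{HR}. Raising a confidence level by independent repetition goes back at least to \citet{NY}. The selection rule is that of \citet{L} in the form used by BC, and choosing the largest dimension from an estimated singular value follows \citet{CCK}. Earlier Lepski-type results for quadratic functionals, such as \citet{GN} and \citet{LMRT}, rely on exponential inequalities for U-statistics. We know of no earlier correction or second proof of the theorem of BC.

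Section \ref{sec:minimax} defines the estimator and gives its rate for an oracle dimension. Section \ref{sec:adapt} contains the adaptive theorem and the counterexample, and Section \ref{sec:end} concludes. The proofs are in Appendices \ref{app:minimax}--\ref{app:lemmas}.

\section{Minimax Estimation of the Quadratic Functional}\label{sec:minimax}

We fix notation, define the estimator, and then state the assumptions and the rate.

\subsection{Setting and Notation}

The supports $\mathcal X$ of $X$ and $\mathcal W$ of $W$ are compact rectangles, and $\mu$ is positive and continuous on $\mathcal X$. We write $\|\cdot\|_\mu$ for the norm of $L^2_\mu$, $\|\cdot\|$ for the Euclidean and operator norms, and $s_{\min}$ for the smallest singular value. The relation $a_n\sim b_n$ means that $a_n/b_n$ is bounded above and away from zero.

Let $(\psi_j)_{j\ge1}$ be the orthonormalized sieve basis of $L^2_\mu$, denoted $(\widetilde\psi_j)$ in BC. Put $\psi^J=(\psi_1,\dots,\psi_J)'$, let $\Psi_J$ be the span of these functions, and let $\Pi_J$ be the orthogonal projection onto $\Psi_J$. With $\theta_j=\langle h_0,\psi_j\rangle_\mu$ we have $f(h_0)=\sum_j\theta_j^2$. The smoothness class is
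\[
\mathcal H_2(p,L)=\Big\{h\in L^2_\mu:\ \sum_{j\ge1}j^{2p/d}\langle h,\psi_j\rangle_\mu^2\le L\Big\},\qquad d/2<\underline p\le p\le\overline p<\infty .
\]
Sieve dimensions range over an infinite set $\T\subset\mathbb N$. The neighbours of $J$ in $\T$ are $J^-$ and $J^+$, with $J^-=0$ for $J=\min\T$. We require $1<\inf J^+/J\le\sup J^+/J<\infty$, as holds for the wavelet and dyadic B-spline sieves of BC. Sums over a capital $J$ always run through $\T$.

Each $J\in\T$ comes with an instrument space of dimension $K=K(J)\in[J,c_KJ]$. Let $b^K$ be a basis of this space that is orthonormal for Lebesgue measure, and let $\Pi_K$ be the $L^2(W)$ projection onto it. Put
\[
S_J=\E[b^K(W)\psi^J(X)'],\qquad G_b=\E[b^K(W)b^K(W)'],\qquad
\tau_j=\sup_{h\in\Psi_j\setminus\{0\}}\frac{\|h\|_\mu}{\|Th\|_{L^2(W)}} .
\]
For some $a>0$, the model is \emph{mildly ill-posed} if $\tau_j\sim j^{a/d}$ and \emph{severely ill-posed} if $\tau_j\sim\exp(j^{a/d}/2)$.

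\subsection{A Split-Sample, Iterated Sieve Estimator}

Fix an integer $k\ge2$ such that $q:=k/(2k-2)<\underline p/d$. The choice $k=4$ serves for the whole range $\underline p\ge 3d/4$ of BC. Split the sample into $4k+1$ folds of size $m=\lfloor n/(4k+1)\rfloor$. One of them is the \emph{pilot fold}.

\emph{Inversion.} Let $\widehat S_J$ be the average of $b^K(W_i)\psi^J(X_i)'$ over the pilot fold. Define
\[
\delta_J=\frac{J^q\log n}{\sqrt n},\qquad
N=\max\big\{J\in\T:\ J\le n/\log n,\ s_{\min}(\widehat S_J)\ge\delta_J\big\},
\]
and put $\widehat A=(\widehat S_N'\widehat S_N)^{-1}\widehat S_N'$ and $\I=\{J\in\T:J<N\}$. For $J\in\I$, let $\widehat s_J$ be the smallest singular value of the first $J$ columns of $\widehat S_N$, and put
\[
\widehat v_J=\frac{\sqrt J}{n\,\widehat s_J^{\,2}} .
\]
Note that $\widehat s_J$ is nonincreasing in $J$. An estimator is set to zero whenever a set in its definition is empty.

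\emph{Refinement.} Take $k$ further folds $F_1,\dots,F_k$. Starting from $\widehat\theta_{[0]}=0\in\R^N$, compute
\begin{equation}\label{iter}
\widehat\theta_{[t]}=\widehat\theta_{[t-1]}+\widehat A\,\frac1m\sum_{i\in F_t}b^{K(N)}(W_i)\big(Y_i-\psi^N(X_i)'\widehat\theta_{[t-1]}\big),\qquad t=1,\dots,k .
\end{equation}
Doing this on four disjoint groups of $k$ folds gives four copies $\widehat\theta^{1},\dots,\widehat\theta^{4}$ of $\widehat\theta_{[k]}$. They are i.i.d.\ given the pilot fold.

\emph{Products.} For $J\in\I$, we estimate $D_J=\sum_{J^-<j\le J}\theta_j^2$ and $f(h_0)$ by
\begin{equation}\label{est}
\widehat D_J=\min\bigg\{\Big|\sum_{J^-<j\le J}\widehat\theta^{1}_j\widehat\theta^{2}_j\Big|,\ \Big|\sum_{J^-<j\le J}\widehat\theta^{3}_j\widehat\theta^{4}_j\Big|\bigg\},
\qquad
\widetilde f_J=\sum_{J'\le J}\widehat D_{J'} .
\end{equation}

\subsection{Convergence Rate}

The following conditions hold for all $J\in\T$, with fixed constants $C_0<\infty$ and $\omega<1$.

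\begin{A}\label{A1}
(i) The densities of $X$ and $W$ are bounded above and away from zero on their supports.
(ii) $\sup_w\E[Y^2|W=w]\le C_0$.
(iii) $\sup_x\|\psi^J(x)\|^2+\sup_w\|b^K(w)\|^2\le C_0J$.
\end{A}

\begin{A}\label{A2}
(i) $\tau_J\|(\Pi_KT-T)h\|_{L^2(W)}\le\omega\|h\|_\mu$ for all $h\in\Psi_J$.
(ii) $\tau_J\|T(h_0-\Pi_Jh_0)\|_{L^2(W)}\le C_0\|h_0-\Pi_Jh_0\|_\mu$.
\end{A}

\begin{A}\label{A3}
$\|\diag(s_1,\dots,s_J)H^-\|\le C_0$, where $H=G_b^{-1/2}S_J$ has singular values $s_1\ge\dots\ge s_J$ and $H^-=(H'H)^{-1}H'$.
\end{A}

\noindent\textit{Comparison with BC.} All of these follow from the hypotheses of their Theorem 3.1. Assumption \ref{A1} is implied by their Assumptions 1(iii) and 5(ii) and their standing condition $\zeta_J=O(\sqrt J)$. Assumptions \ref{A2} and \ref{A3} are their Assumptions 3 and 4, without the requirement that $\omega$ can be taken to vanish as $J\to\infty$. BC impose \ref{A2}(ii) and \ref{A3} on index sets that increase to $\T$ as $n\to\infty$, which is the same as imposing them on $\T$. We do not use their bound on $\|h_0\|_\infty$.

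As in BC, the law of $(X,W)$ is fixed but unknown. Let $\mathcal P(p)$ be the set of laws of $(Y,X,W)$ with this marginal that satisfy \eqref{model} and Assumptions \ref{A1}--\ref{A3} with $h_0\in\mathcal H_2(p,L)$. The minimax rate is
\[
\rho_n=\begin{cases}n^{-\gamma}\vee n^{-1/2}&\text{in the mildly ill-posed case,}\\ (\log n)^{-2p/a}&\text{in the severely ill-posed case,}\end{cases}
\qquad \gamma=\frac{4p}{4(p+a)+d}.
\]
The mildly ill-posed case is called \emph{irregular} if $p\le a+d/4$, that is $\gamma\le1/2$, and \emph{regular} otherwise.

\begin{theorem}\label{thm:rate}
Let Assumptions \ref{A1}--\ref{A3} hold and put $J_*=\max\{J\in\I:\widehat v_J\le\rho_n\}$. In either regime there is a constant $C$ such that, for all $x>0$,
\[
\limsup_{n\to\infty}\ \sup_{p\in[\underline p,\overline p]}\ \sup_{\Pr\in\mathcal P(p)}\Pr\big(|\widetilde f_{J_*}-f(h_0)|>x\rho_n\big)\le C/x^2 .
\]
\end{theorem}

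\section{Adaptive Estimation}\label{sec:adapt}

The oracle $J_*$ depends on $p$, $a$ and the regime. To dispense with this knowledge, fix any $c_0>0$ and a sequence $\lambda_n\le\sqrt{\log n}$ with $\lambda_n/(\log n)^{1/4}\to\infty$. Define
\begin{equation}\label{lepski}
\widehat J=\min\Big\{J\in\I:\ |\widetilde f_J-\widetilde f_{J'}|\le c_0\big(\widehat V(J)+\widehat V(J')\big)\text{ for all }J'\in\I,\ J'>J\Big\},
\end{equation}
where $\widehat V(J)=\lambda_n\widehat v_J$ if $\widehat v_J>n^{-1/2}$ and $\widehat V(J)=n^{-1/2}$ otherwise. For $\lambda_n=\sqrt{\log n}$ this is the threshold of BC, except that we drop the logarithm when $\widehat v_J\le n^{-1/2}$. Doing so keeps the bound below uniform as $p\downarrow a+d/4$.

\begin{theorem}\label{thm:adapt}
Let Assumptions \ref{A1}--\ref{A3} hold. There is a constant $C$ for which the following statements hold, with $p$ restricted to $[\underline p,\overline p]$.
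\begin{enumerate}
\item Mildly ill-posed case:
\begin{equation}\label{res:irr}
\sup_{p\le a+d/4}\ \sup_{\Pr\in\mathcal P(p)}\Pr\Big(|\widetilde f_{\widehat J}-f(h_0)|>C(\lambda_n/n)^{4p/(4(p+a)+d)}\Big)=o(1),
\end{equation}
and, for all $x>0$,
\begin{equation}\label{res:reg}
\limsup_{n\to\infty}\ \sup_{p>a+d/4}\ \sup_{\Pr\in\mathcal P(p)}\Pr\Big(|\widetilde f_{\widehat J}-f(h_0)|>xn^{-1/2}\Big)\le C/x^2 .
\end{equation}
\item Severely ill-posed case:
\begin{equation}\label{res:sev}
\sup_{p}\ \sup_{\Pr\in\mathcal P(p)}\Pr\Big(|\widetilde f_{\widehat J}-f(h_0)|>C(\log n)^{-2p/a}\Big)=o(1).
\end{equation}
\end{enumerate}
\end{theorem}

With $\lambda_n=\sqrt{\log n}$ these are exactly the rates in Theorem 3.1 of BC. The choice $\lambda_n=(\log n)^{1/3}$ improves on them in the irregular case. This does not conflict with the lower bound of \citet{EL}, which concerns mean squared error.

We now explain why the statement of BC had to be changed. Let $\check S_J$ and $\check G_J$ be the full-sample analogues of $S_J$ and $G_b$. Put $\check A=(\check S_J'\check G_J^{-1}\check S_J)^{-1}\check S_J'\check G_J^{-1}$ and $\check s_J=s_{\min}(\check G_J^{-1/2}\check S_J)$. The estimator of BC is $\check f_{\check J}$, where
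\[
\check f_J=\frac1{n(n-1)}\sum_{i\ne i'}Y_iY_{i'}\,b^K(W_i)'\check A'\check A\,b^K(W_{i'}) .
\]
The dimension $\check J$ is given by the rule \eqref{lepski} applied to $\check f_J$, with index set $\{J\in\T:0.1(\log\check J_{\max})^2\le J\le\check J_{\max}\}$ and threshold $\check V$, where
\begin{align*}
\check J_{\max}&=\min\Big\{J\in\T:\ \check s_J^{-1}J\sqrt{\log J}\le10\sqrt n<\check s_{J^+}^{-1}J^+\sqrt{\log J^+}\Big\},\\
\check V(J)&=\frac{\sqrt{J\log n}}{n\check s_J^2}\vee\frac1{\sqrt n}.
\end{align*}
The difficulty is already visible when $Y\equiv h_0\equiv\psi_1\equiv1$ and $K=J$. Two-stage least squares then recovers $h_0$ exactly, and removing the diagonal terms gives
\[
\check f_J=\frac n{n-1}\Big(1-\frac1n\tr(\check A\check G_J\check A')\Big).
\]
In the mildly ill-posed case the error is of order $\tau_J^2J/n$, whereas the analysis of BC allows only $\tau_J^2\sqrt J/n$. The gap lies in their treatment of display (A.2) and of the term $T_4$ in their Lemma C.5. There, bounds for the residuals $Y_i-h_0(X_i)$ are applied to $Y_i$, which does not have conditional mean zero.

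\begin{proposition}\label{prop:false}
Let $d=1$, $\mathcal X=\mathcal W=[0,1]$, $\mu\equiv1$, $L\ge1$ and $K=J$. Use the same wavelet or dyadic B-spline sieve for $X$ and $W$, orthonormalized so that $\psi_1\equiv1$.
\begin{enumerate}
\item[(i)] There are a mildly ill-posed law ($a=2$) and a severely ill-posed law ($a=1/4$), each with $h_0\equiv1$, bounded $Y$ and $\E[U|X]\neq0$, that satisfy all hypotheses of Theorem 3.1 of BC and have the following property. For all $c_0,C>0$ and $p\ge3/4$,
\[
\limsup_{n\to\infty}\Pr\big(|\check f_{\check J}-f(h_0)|>Cr_n\big)\ge1/2,
\]
where $r_n$ is the rate asserted in that theorem.
\item[(ii)] In the mildly ill-posed design of (i), no estimator $\bar f$ satisfies
\[
\sup_{h_0\in\mathcal H_2(p,L),\,\|h_0\|_\infty\le L}\Pr\big(|\bar f-f(h_0)|>Cn^{-1/2}\big)=o(1)
\]
for any $p$ and $C$, once independent standard normal noise is added to $U$.
\end{enumerate}
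\end{proposition}

\section{Conclusion}\label{sec:end}

The adaptive rates asserted by BC are attainable under their assumptions, although not by their estimator. Once the coefficients of $h_0$ are estimated with the right second moments, the quadratic functional and the choice of dimension can be handled by Chebyshev's inequality. The price is the use of $4k+1$ folds, which affects the constants. We make no claim about efficiency or finite-sample performance, and we leave open whether a full-sample estimator attains the same rates under the same assumptions.

\appendix
\section{Proofs for Section \ref{sec:minimax}}\label{app:minimax}

Write $\alpha=a/d$ and $\beta=p/d$, so that $\gamma=2\beta/(2\alpha+2\beta+1/2)$. Positive constants $c,C$ may change from line to line. They do not depend on $n$, $J$, $p$ or $\Pr\in\mathcal P(p)$, and $n$ is taken large. Since $h_0\in\mathcal H_2(p,L)$,
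\[
\sum_{j>J}\theta_j^2\le LJ^{-2\beta},\qquad D_J\le CJ^{-2\beta}.
\]
The event $\mathcal E$ of Lemma \ref{lem:bern} depends only on the pilot fold and has probability $1-O(1/n)$. Except in the proof of Proposition \ref{prop:false}, we condition on a pilot fold in $\mathcal E$ and write $\E_0$ and $\Pr_0$ for conditional expectation and probability. Thus $N$, $\widehat A$, $\widehat v_J$ and $J_*$ are nonrandom. Put
\[
\eta=n^{-1/2}+\tau_N^{-1}N^{-\beta},\qquad \sigma_J=\eta\tau_JJ^{-\beta}+\eta^2\tau_J^2\sqrt J .
\]
Lemma \ref{lem:block} shows that $\sigma_J$ bounds the root mean squared error of $\widehat D_J$ up to a constant.

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Let $Z=\sum_{J\le J_*}|\widehat D_J-D_J|$. By Minkowski's inequality and Lemma \ref{lem:block}, $(\E_0Z^2)^{1/2}\le C\sum_{J\le J_*}\sigma_J$. Moreover
\begin{equation}\label{basic}
|\widetilde f_J-f(h_0)|\le Z+LJ^{-2\beta}\qquad\text{for all }J\in\I,\ J\le J_* .
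\end{equation}
By Chebyshev's inequality it suffices to prove
\begin{equation}\label{claim}
J_*^{-2\beta}\le C\rho_n,\qquad \E_0Z^2\le C\rho_n^2 .
\end{equation}

\emph{Mildly ill-posed case.} Lemma \ref{lem:pilot} gives $\eta\sim n^{-1/2}$, $\widehat v_J\sim J^{2\alpha+1/2}/n$ and $N^{-2\beta}\le\rho_n$. In particular $J_*$ exists. Define $j_n$ by $j_n^{2\alpha+1/2}=n\rho_n$. Then $j_n^{-2\beta}\le\rho_n$, with equality if $\beta\le\alpha+1/4$. By the definition of $J_*$ we have $J_*\le Cj_n$, and either $J_*^+=N$ or $J_*^+\ge cj_n$. Both alternatives give $J_*^{-2\beta}\le C\rho_n$. Next,
\[
\sigma_J\le CJ^{-1/4}\big(n^{-1/2}J^{\alpha+1/4-\beta}\big)+CJ^{2\alpha+1/2}/n .
\]
For $J\le J_*$ the bracket is at most $C\rho_n$. This is clear if $\beta\ge\alpha+1/4$, and otherwise it follows from $n^{-1/2}j_n^{\alpha+1/4-\beta}=\rho_n$. Summing the two geometric series gives $\sum_{J\le J_*}\sigma_J\le C\rho_n$.

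\emph{Severely ill-posed case.} Lemma \ref{lem:pilot} gives $N\sim(\log n)^{1/\alpha}$, and for $J\in\I$ it gives $\eta\tau_J\le Cn^{-c}$ and $\widehat v_J\le C\sigma_J$. Hence $\sum_{J\in\I}\sigma_J\le Cn^{-c}$ for a smaller $c$, and so
\begin{equation}\label{severe}
J_*=N^-,\qquad \widehat v_{J_*}+(\E_0Z^2)^{1/2}\le Cn^{-c}.
\end{equation}
Since $N^{-2\beta}\sim\rho_n$, this proves \eqref{claim}.
\end{proof}

\section{Proofs for Section \ref{sec:adapt}}\label{app:adapt}

\begin{proof}[Proof of Theorem \ref{thm:adapt}]
We first show that $\Pr_0(\widehat J>J_*)=o(1)$. This is trivial if $J_*=N^-$, so by \eqref{severe} we may assume the mildly ill-posed case. Let $J\in\I$ with $J>J_*$. Then $\widehat v_J>\rho_n\ge n^{-1/2}$, so $\widehat V(J)=\lambda_n\widehat v_J$. By \eqref{claim} we have $J^{-2\beta}\le C\widehat v_J$, and hence $D_J+\sigma_J\le C\widehat v_J$. For any fixed $\kappa>0$, Lemma \ref{lem:block} and $\#\I\le C\log n$ give
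\[
\Pr_0\big(\widehat D_J>\kappa\lambda_n\widehat v_J\text{ for some }J\in\I,\ J>J_*\big)\le\frac{C\log n}{\kappa^4\lambda_n^4}=o(1).
\]
Since $\widehat v_J$ grows geometrically, outside this event every $J'\in\I$ with $J'>J_*$ satisfies
\[
0\le\widetilde f_{J'}-\widetilde f_{J_*}\le\kappa\lambda_n\sum_{J\le J'}\widehat v_J\le C\kappa\widehat V(J').
\]
For $\kappa=c_0/C$, this shows that $J_*$ belongs to the set in \eqref{lepski}. Thus $\widehat J\le J_*$.

Now suppose that $\widehat J\le J_*$, and let $J_0\in\I$ with $J_0\le J_*$. Then
\begin{equation}\label{oracle}
|\widetilde f_{\widehat J}-f(h_0)|\le Z+LJ_0^{-2\beta}+2c_0\widehat V(J_0).
\end{equation}
Indeed, if $\widehat J\ge J_0$, apply \eqref{basic} at $\widehat J$. If $\widehat J<J_0$, apply \eqref{basic} at $J_0$, and use \eqref{lepski} with $J'=J_0$ and the monotonicity of $\widehat V$. It remains to choose $J_0$.

\emph{Irregular case.} Put $r_n=(\lambda_n/n)^\gamma=\lambda_n^\gamma\rho_n$. Let $J_0$ be the largest element of $\T$ that is at most $\min\{J_*,r_n^{-1/(2\beta)}\}$. Then $J_0^{-2\beta}\le Cr_n$ by \eqref{claim}. Since $\gamma(2\alpha+1/2)/(2\beta)=1-\gamma$, we also have
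\[
\widehat V(J_0)\le n^{-1/2}+C\lambda_nJ_0^{2\alpha+1/2}/n\le Cr_n .
\]
Finally, $\Pr_0(Z>r_n)\le C\lambda_n^{-2\gamma}$, which tends to zero uniformly in $p$. This proves \eqref{res:irr}.

\emph{Regular case.} Take $J_0=J_*$. Here $\widehat V(J_*)=\rho_n=n^{-1/2}$, so \eqref{res:reg} follows from \eqref{oracle}, \eqref{claim} and Chebyshev's inequality.

\emph{Severely ill-posed case.} Take $J_0=J_*$. By \eqref{severe}, $\widehat V(J_*)=o(\rho_n)$ and $\Pr_0(Z>\rho_n)=o(1)$. Now \eqref{res:sev} follows from \eqref{oracle} and \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:false}]
\emph{The laws.} Put $\nu_1=1$. For $j\ge2$, put $\nu_j=\kappa j^{-2}$ in the mild case and $\nu_j=\kappa\exp(-j^{1/4}/2)$ in the severe case. Let $(X,W)$ have density
\[
1+\sum_{j\ge2}\nu_j\psi_j(x)\psi_j(w).
\]
Summing over the blocks $(J^-,J]$ and using $\|\psi^J(x)\|^2\le CJ$ shows that the series is uniformly bounded by $C\kappa$. So this is a density for small $\kappa$, and its marginals are uniform. We have $T\psi_j=\nu_j\psi_j$, $\tau_j=1/\nu_j$, $G_b=I$ and $S_J=\diag(\nu_1,\dots,\nu_J)$. Thus $T$ is injective, Assumption \ref{A2}(i) holds with $\omega=0$, and Assumptions \ref{A2}(ii) and \ref{A3} hold with constant $1$ for every $h_0$. Set
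\[
Y=1+U,\qquad U=\frac{\psi_2(X)-\nu_2\psi_2(W)}{20\|\psi_2\|_\infty}.
\]
Then $|U|\le1/10$, $\E[U|W]=0$ and $\E[U|X]\ne0$. Also $h_0=\psi_1$ lies in $\mathcal H_2(p,L)$ for every $p$. Hence all hypotheses of BC hold.

\emph{Proof of (i).} Let $M\to\infty$ in $\T$, and consider the sample sizes
\[
n=\lceil\nu_M^{-2}M^2(\log M)/16\rceil,\qquad\text{so that}\quad \log n\le CM^{1/4},\quad n\ge cM^6 .
\]
The asserted rates satisfy $r_n\le CM^{-3/2}$ for all $p\ge3/4$. In the mild case this is because $r_n\le(\sqrt{\log n}/n)^{1/4}$ and $n\sim M^6\log M$. In the severe case it is because $r_n=(\log n)^{-8p}\sim M^{-2p}$. On the other hand, $\nu_j\sim\nu_M$ for $M-M^{3/4}\le j\le M$, so
\[
\Gamma:=\frac1n\sum_{j\le M}\nu_j^{-2}\ge\frac{cM^{-5/4}}{\log M}.
\]
Thus $r_n=o(\Gamma)$. We show that the error of $\check f_{\check J}$ is at least a multiple of $\Gamma$ with probability at least $1/2-o(1)$.

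Apply Lemma \ref{lem:bern} to the full sample, once to $(X,W)$ and once to $(W,W)$. With probability tending to one,
\[
\max_{J\in\T,\,J\le M^+}\big(\|\check S_J-S_J\|+\|\check G_J-I\|\big)\le C\sqrt{M(\log n)/n}=o(\nu_M).
\]
We work on this event. Then $\check s_J=(1+o(1))\nu_J$ uniformly over $J\le M$. Since $M^+/M\to2$, also $\check s_{M^+}\le\nu_M/3$. Therefore $\check s_J^{-1}J\sqrt{\log J}$ is at most $5\sqrt n$ for $J\le M$ and at least $11\sqrt n$ for $J=M^+$. It follows that $\check J_{\max}=M$, and the definition of $\check J$ gives
\begin{equation}\label{close}
|\check f_{\check J}-\check f_M|\le2c_0\max_{J\le M}\check V(J)\le Cc_0M^{-11/8}=o(\Gamma).
\end{equation}

At dimension $M$ we have $\check A=\check S_M^{-1}$. This matrix can be written both as $(I+o(1))S_M^{-1}$ and as $S_M^{-1}(I+o(1))$, with $o(1)$ in operator norm. Let $\iota=(1,0,\dots,0)'$ and $z=n^{-1}\sum_iU_i\psi^M(W_i)$. Then $n^{-1}\sum_iY_i\psi^M(W_i)=\check S_M\iota+z$, and so
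\[
\frac{n-1}n\check f_M=\|\iota+\check Az\|^2-\frac1{n^2}\sum_iY_i^2\|\check A\psi^M(W_i)\|^2 .
\]
As $Y_i^2\ge1/4$, the subtracted term is at least $\tr(\check A\check G_M\check A')/(4n)\ge\Gamma/5$. As $\iota'S_M^{-1}=\iota'$, the first term is at most $1+4\|z\|+2\|S_M^{-1}z\|^2$. The summands of $z$ are centred, so
\[
\E\|z\|^2\le M/n=o(\Gamma^2),\qquad \E\|S_M^{-1}z\|^2\le\Gamma/100 .
\]
By Markov's inequality, $2\|S_M^{-1}z\|^2\le\Gamma/25$ with probability at least $1/2$. Since $1/n=o(\Gamma)$, we obtain $\check f_M\le1-\Gamma/10$ with probability at least $1/2-o(1)$. Together with \eqref{close} and $f(h_0)=1$, this proves (i).

\emph{Proof of (ii).} Let $Y=h_0(X)+U+\xi$ with an independent $\xi$ that is standard normal. Compare $h_0\equiv1$ with $h_0\equiv1-3C/\sqrt n$. For large $n$ the two values of $f$ differ by more than $2C/\sqrt n$. Since $U$ is a function of $(X,W)$, the total variation distance between the two laws of the sample equals that between two unit-variance normal laws whose means differ by $3C$. This is a constant smaller than one, so the two error probabilities cannot both tend to zero.
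\end{proof}

\section{Supporting Lemmas}\label{app:lemmas}

We use the matrix Bernstein inequality in the following form \citep[Theorem 1.6]{T}. Let $Z_1,\dots,Z_m$ be i.i.d.\ centred $K\times J$ matrices with $\|Z_1\|\le R$ and $\|\E Z_1Z_1'\|\vee\|\E Z_1'Z_1\|\le\varsigma^2$. Then, for $y\ge0$,
\begin{equation}\label{tropp}
\Pr\Big(\Big\|\sum_iZ_i\Big\|\ge y\Big)\le(K+J)\exp\Big(-\frac{y^2/2}{m\varsigma^2+Ry/3}\Big).
\end{equation}
By Assumption \ref{A1}(i), the eigenvalues of $G_b$ and of $\E[\psi^J(X)\psi^J(X)']$ lie in $[c,C]$.

\begin{lemma}\label{lem:bern}
Let Assumption \ref{A1}(i),(iii) hold, and let $\widehat S_J$ be computed from $m\sim n$ observations. For a suitable $C$, the event
\[
\mathcal E=\Big\{\|\widehat S_J-S_J\|\le C\sqrt{J(\log n)/n}\ \text{ for all }J\in\T,\ J\le n/\log n\Big\}
\]
has probability $1-O(1/n)$.
\end{lemma}

\begin{proof}
Take $Z_i=b^K(W_i)\psi^J(X_i)'-S_J$. Then $\|Z_i\|\le CJ$, and
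\[
\|\E Z_iZ_i'\|\le\big\|\E\big[\|\psi^J(X)\|^2b^K(W)b^K(W)'\big]\big\|\le CJ .
\]
The same bound holds for $\E Z_i'Z_i$. Let $y=\Lambda\sqrt{mJ\log n}$. For $J\le n/\log n$ we have $y\le C\Lambda m$, so the right side of \eqref{tropp} is at most $CJn^{-c\Lambda^2/(1+\Lambda)}$. This is at most $CJn^{-2}$ for a large constant $\Lambda$. Now sum over $J$.
\end{proof}

\begin{lemma}\label{lem:pilot}
Let Assumptions \ref{A1}--\ref{A3} hold. On $\mathcal E$, for large $n$, the dimension $N$ exists and:
\begin{enumerate}
\item[(i)] $\widehat s_J\sim1/\tau_J$ for $J\in\I$;
\item[(ii)] $\|\widehat A'u\|^2\le C\sum_{j\le N}\tau_j^2u_j^2$ for all $u\in\R^N$;
\item[(iii)] in the mildly ill-posed case, $\eta\sim n^{-1/2}$ and $N^{-2\beta}\le n^{-\gamma}$;
\item[(iv)] in the severely ill-posed case, $N\sim(\log n)^{1/\alpha}$ and $\eta\tau_J\le Cn^{-c}$ for $J\in\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
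For $h=u'\psi^J$, Assumption \ref{A2}(i) and $\|h\|_\mu\le\tau_J\|Th\|_{L^2(W)}$ give
\begin{equation}\label{equiv}
(1-\omega)\|Th\|_{L^2(W)}\le\|\Pi_KTh\|_{L^2(W)}=\|G_b^{-1/2}S_Ju\|\le\|Th\|_{L^2(W)} .
\end{equation}
Hence $s_{\min}(S_J)\sim1/\tau_J$. On $\mathcal E$ we have $\|\widehat S_J-S_J\|\le C\delta_J/\sqrt{\log n}$ for $J\le n/\log n$. So $N$ exists and $s_{\min}(S_N)\ge\delta_N/2$. By the maximality of $N$, either $s_{\min}(S_{N^+})\le2\delta_{N^+}$, or $N^+>n/\log n$ and then $\delta_{N^+}\ge1$. Therefore
\begin{equation}\label{size}
\tau_N\delta_N\le C,\qquad\tau_{N^+}\delta_{N^+}\ge c .
\end{equation}
Also $\|\widehat S_N-S_N\|\le s_{\min}(S_N)/2$, so that
\[
\|\widehat S_Nu\|\sim\|S_Nu\|\sim\|T(u'\psi^N)\|_{L^2(W)}\qquad\text{for all }u\in\R^N\setminus\{0\}.
\]
Restricting $u$ to its first $J$ coordinates gives (i).

By \eqref{equiv} and the Courant--Fischer formula, the singular values of $H=G_b^{-1/2}S_N$ satisfy $s_j\ge(1-\omega)/\tau_j$. Since $u=H^-Hu$, Assumption \ref{A3} yields
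\[
\|\diag(\tau_j^{-1})u\|\le C\|Hu\|\le C\|\widehat S_Nu\| .
\]
The matrix $\widehat S_N\widehat A$ is an orthogonal projection, so $\|\diag(\tau_j^{-1})\widehat A\|\le C$. Transposing gives (ii).

In the mild case, \eqref{size} says that $N^{\alpha+q}\sim\sqrt n/\log n$. Since $q<\underline p/d\le\beta$, it follows that $N\ge n^{1/(2\alpha+2\beta)}$. This implies both statements in (iii).

In the severe case, \eqref{size} gives $N^\alpha\sim\log n$ and $\eta\tau_N=\tau_N/\sqrt n+N^{-\beta}\le C$. For $J\in\I$ the ratio $J/N$ is bounded away from one. Hence $\tau_J/\tau_N\le C\exp(-cN^\alpha)\le Cn^{-c}$, which proves (iv).
\end{proof}

The next lemma is the central step. Write $\theta=(\theta_1,\dots,\theta_N)'$.

\begin{lemma}\label{lem:key}
Let Assumptions \ref{A1}--\ref{A3} hold. On $\mathcal E$, for large $n$ and all $u\in\R^N$,
\[
\E_0\big(u'(\widehat\theta_{[k]}-\theta)\big)^2\le C\eta^2\sum_{j\le N}\tau_j^2u_j^2 .
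\]
\end{lemma}

\begin{proof}
Abbreviate $b=b^{K(N)}$ and $\psi=\psi^N$. Put $R=Y-\psi(X)'\theta$ and $g=\E[b(W)R]$. By \eqref{model} and Assumption \ref{A2}(ii),
\[
\|g\|\le C\|T(h_0-\Pi_Nh_0)\|_{L^2(W)}\le C\eta .
\]
By the Cauchy--Schwarz inequality on each block, $\|\psi'\theta\|_\infty\le C\sum_J\sqrt{JD_J}\le C\sum_JJ^{1/2-\beta}\le C$. Hence $\E[R^2|W]\le C$.

Let $e_t=\widehat\theta_{[t]}-\theta$. Given the earlier folds, the average in \eqref{iter} has mean $g-S_Ne_{t-1}$. Let $\xi_t$ be its deviation from this mean. Since $\widehat A\widehat S_N=I$, the iteration reads
\begin{equation}\label{rec}
e_t=\widehat Aw_t,\qquad w_t=(\widehat S_N-S_N)e_{t-1}+g+\xi_t .
\end{equation}
For a random vector $\zeta$ define the norm $\wn\zeta=\sup_{\|u\|=1}(\E_0(u'\zeta)^2)^{1/2}$. It satisfies $\wn{B\zeta}\le\|B\|\,\wn\zeta$ for every nonrandom matrix $B$. Let $(Y,X,W)$ be an observation from $F_t$, which is independent of $e_{t-1}$. For a unit vector $u$,
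\[
\E_0(u'\xi_t)^2\le\frac2m\E_0\Big[(u'b(W))^2\big(R^2+(\psi(X)'e_{t-1})^2\big)\Big]\le\frac Cn\big(1+N\wn{e_{t-1}}^2\big).
\]
In the last step we integrated over $e_{t-1}$ first and used $\E_0(\psi(x)'e_{t-1})^2\le CN\wn{e_{t-1}}^2$ for every $x$. By \eqref{rec} and the definition of $\mathcal E$,
\[
\wn{w_t}\le C\eta+C\sqrt{N(\log n)/n}\;\wn{e_{t-1}} .
\]
Here $\wn{e_0}\le\sqrt L$, and $\wn{e_t}\le\wn{w_t}/\delta_N$ for $t\ge1$ because $\|\widehat A\|\le1/\delta_N$. Put
\[
\epsilon=\frac{\sqrt{N(\log n)/n}}{\delta_N}=\frac{N^{-1/(2k-2)}}{\sqrt{\log n}}\le1 .
\]
Then $\wn{w_t}\le C\eta+C\epsilon\wn{w_{t-1}}$ for $t\ge2$. As $k$ is fixed and $\epsilon^{k-1}\le(N\log n)^{-1/2}$,
\[
\wn{w_k}\le C\eta+C\epsilon^{k-1}\sqrt{N(\log n)/n}\le C\eta .
\]
Finally $u'e_k=(\widehat A'u)'w_k$, and Lemma \ref{lem:pilot}(ii) completes the proof.
\end{proof}

\begin{lemma}\label{lem:block}
Let Assumptions \ref{A1}--\ref{A3} hold. On $\mathcal E$, for large $n$, all $J\in\I$ and all $y>0$,
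\[
\E_0(\widehat D_J-D_J)^2\le C\sigma_J^2,\qquad\Pr_0(\widehat D_J>y)\le C(D_J+\sigma_J)^4/y^4 .
\]
\end{lemma}

\begin{proof}
Let $\vartheta$, $\Delta_1$ and $\Delta_2$ be the restrictions of $\theta$, $\widehat\theta^1-\theta$ and $\widehat\theta^2-\theta$ to the block $(J^-,J]$. The first sum in \eqref{est} is
\[
Q=D_J+\vartheta'\Delta_1+\vartheta'\Delta_2+\Delta_1'\Delta_2 .
\]
Since $\tau_j$ is nondecreasing, Lemma \ref{lem:key} gives $\E_0(u'\Delta_i)^2\le C\eta^2\tau_J^2\|u\|^2$ for every $u$. Hence $\E_0(\vartheta'\Delta_i)^2\le C\eta^2\tau_J^2J^{-2\beta}$. Conditioning on $\Delta_1$ gives
\[
\E_0(\Delta_1'\Delta_2)^2\le C\eta^2\tau_J^2\,\E_0\|\Delta_1\|^2\le C\eta^4\tau_J^4J .
\]
Thus $\E_0(Q-D_J)^2\le C\sigma_J^2$. We have $\widehat D_J=\min\{|Q|,|Q^*|\}$, where $Q^*$ is an independent copy of $Q$. As $D_J\ge0$,
\[
|\widehat D_J-D_J|\le|Q-D_J|+|Q^*-D_J|,
\]
which gives the first bound. The second follows from $\Pr_0(\widehat D_J>y)=\Pr_0(|Q|>y)^2\le(\E_0Q^2/y^2)^2$.
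\end{proof}

\end{document}
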